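\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Optimal volume conditions for conservation of mass for Leibenson's equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which upper bounds for the volume $V(r)$ of geodesic balls in a complete Riemannian manifold imply conservation of mass for the Leibenson equation
\[\partial_t u=\Delta_p u^q,\qquad p>1,\quad q>0.\]
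If $q(p-1)>1$, no bound is needed. If $q(p-1)=1$, it suffices that $\int^\infty (r/\log V(r))^{p-1}dr=\infty$, as conjectured by P.~S\"urig. If $D=1-q(p-1)>0$, it suffices that $\int^\infty (r^p/V(r)^D)^{1/(1-D)}\,dr/r=\infty$. Both integral conditions are optimal: every non-decreasing function that violates one of them bounds the volume growth of a model manifold on which mass is lost. The same method proves the conjecture of I.~Holopainen on the $L^{p-1}$-Liouville property for $p$-superharmonic functions and gives the optimal volume condition for the $L^\nu$-Liouville property for all $\nu>p-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected, geodesically complete Riemannian manifold. This paper deals with non-negative solutions $u=u(x,t)$ of \textit{Leibenson's equation}
\begin{equation}\label{eq}
\partial_t u=\Delta_p u^q,
\end{equation}
where $p>1$, $q>0$ and $\Delta_p v=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. Background on this doubly non-linear equation can be found in \cite{GS}. Given the initial function $u_0=u(\cdot,0)$, we ask whether \textit{mass is conserved}, that is, whether for all $t>0$
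\begin{equation}\label{mass}
\int_M u(\cdot,t)=\int_M u_0.
\end{equation}
The answer depends on the number
\[D=1-q(p-1).\]
In $\mathbb{R}^n$, (\ref{mass}) holds if $p>nD$ and fails if $p<nD$. We refer to the survey \cite{Vaz} for the Euclidean theory, including results at the critical exponent.

Let $\mu$ be the Riemannian measure and $d$ the geodesic distance. We fix a point $x_0\in M$ and write
\[\rho(x)=d(x,x_0),\qquad B_r=\{\rho<r\},\qquad V(r)=\mu(B_r).\]
For the heat equation ($p=2$, $q=1$), conservation of mass means \textit{stochastic completeness}, which by a theorem of A.~Grigor'yan \cite{G86} follows from $\int^\infty r\,dr/\log V(r)=\infty$. For $q(p-1)\geq1$, P.~S\"urig \cite[Theorem 1.1]{S} recently proved (\ref{mass}) for bounded solutions under the assumption that, for large $r$,
\begin{equation}\label{oldvol}
V(r)\leq\exp\left(Cr^{\frac{p}{p-1}}\right).
\end{equation}
He conjectured \cite[Conjecture 4.2]{S} that (\ref{oldvol}) can be weakened to
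\begin{equation}\label{volT}
\int_1^\infty\left(\frac{r}{\log(2+V(r))}\right)^{p-1}dr=\infty.
\end{equation}
(We have inserted the summand $2$ only to keep the logarithm positive.)

Our first main result proves this conjecture and shows that for $q(p-1)>1$ the volume plays no role at all (cf.\ Theorem \ref{thmslow}). Solutions are understood in the local sense of Definition \ref{defsol}.

\begin{theorem}\label{main1}
Suppose that either $q(p-1)>1$, or $q(p-1)=1$ and (\ref{volT}) holds. Let $u$ be a non-negative solution of (\ref{eq}) in $M\times[0,T)$ such that, for some real $\sigma>q(p-1)$,
\begin{equation}\label{Lsigma}
\int_0^t\int_M u^\sigma<\infty\quad\text{for all }t<T.
\end{equation}
Then (\ref{mass}) is true for every $t\in(0,T)$.
\end{theorem}

The definition of a solution in \cite{S} requires $u^q\in L^p_{loc}([0,T);W^{1,p}(M))$, which gives (\ref{Lsigma}) with $\sigma=pq$. Thus Theorem \ref{main1} applies to all solutions considered in \cite{S}, and it does not require boundedness. Condition (\ref{Lsigma}) serves only to prevent mass from entering at infinity, and it cannot be omitted (cf.\ Example \ref{exgain}). The inequality $\int_Mu(\cdot,t)\geq\int_Mu_0$ holds without it, even for supersolutions (cf.\ Proposition \ref{noloss}).

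For the porous medium equation ($p=2$, $q>1$), conservation of mass was obtained under curvature assumptions by G.~Grillo, M.~Muratori and F.~Punzo \cite{GMP} and by D.~Bianchi and A.~G.~Setti \cite{BS}. By Theorem \ref{main1} it holds on every complete manifold, including the stochastically incomplete ones. The same is true for $\partial_tu=\Delta_pu$ with $p>2$. For results on graphs see \cite{SZ}.

In the \textit{singular} case $q(p-1)<1$, it was shown in \cite[Theorem 1.2]{S} that (\ref{mass}) holds if $V(r)\leq Cr^N$ with $N<p/D$. Our second main result replaces this by an integral condition (cf.\ Theorem \ref{thmsing}).

\begin{theorem}\label{main2}
Suppose that $q(p-1)<1$ and
\begin{equation}\label{volS}
\int_1^\infty\left(\frac{r^p}{V(r)^D}\right)^{\frac1{1-D}}\frac{dr}{r}=\infty.
\end{equation}
Then every non-negative solution of (\ref{eq}) in $M\times[0,T)$ satisfies (\ref{mass}) for every $t\in(0,T)$.
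\end{theorem}

Here nothing is assumed about $u$ at infinity. Condition (\ref{volS}) includes the critical exponent $N=p/D$ and, more generally, the bound $V(r)\leq Cr^{p/D}(\log r)^{(1-D)/D}$.

Our third main result says that neither (\ref{volT}) nor (\ref{volS}) can be improved (cf.\ Theorem \ref{thmmodel}). For $q(p-1)=1$ and volume growth $\exp(Cr^\alpha)$ with $\alpha>\frac p{p-1}$, examples of this kind are due to \cite[Section 6]{S}.

\begin{theorem}\label{main3}
Let $q(p-1)\leq1$ and let $W$ be a positive non-decreasing function on $[1,\infty)$. Suppose that the integral in (\ref{volT}) (if $q(p-1)=1$) or in (\ref{volS}) (if $q(p-1)<1$) converges when $V$ is replaced by $W$. Then in every dimension $n\geq2$ there is a complete model manifold with $V(r)\leq W(r)$ for large $r$, on which (\ref{mass}) fails for some bounded solution that satisfies $u_0\in L^1(M)$ and (\ref{Lsigma}).
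\end{theorem}

Our method also has an elliptic consequence. I.~Holopainen \cite{H} conjectured that under (\ref{volT}) every non-negative $p$-superharmonic function in $L^{p-1}(M)$ is constant. This was known for $p=2$ \cite{G89}, and for all $p$ under (\ref{oldvol}) \cite[Proposition 4.6]{S}. In Theorem \ref{thmliou} we prove the conjecture in full, together with its analogue for $L^\nu(M)$, $\nu>p-1$. For $p=2$ the latter improves a recent theorem of A.~Grigor'yan, L.~F.~Pessoa and A.~G.~Setti \cite{GPS} (cf.\ Remark \ref{remliou}).

The proof in \cite{S} rests on a Davies--Gaffney type inequality and a comparison principle. We use neither. Instead, we test (\ref{eq}) with cut-off functions $\Psi(\rho,u^q)$ whose transition region moves with the value of the solution. If $\Psi(r,s)$ is monotone in $s$ in the appropriate direction, the gradient of $u^q$ can be eliminated, and the only error term is $|\partial_r\Psi|^p/|\partial_s\Psi|^{p-1}$. Summing such cut-off functions over dyadic annuli, we obtain an exhaustion function whose error term is at most $u$ plus an integrable function. Its role is similar to that of the exhaustion function in Khas'minskii's test \cite{K} and in its non-linear versions \cite{MV}, but it only has to satisfy a first order inequality in the two real variables $r$ and $s$.

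The paper is organized as follows.

Section \ref{secweak} introduces weak sub- and supersolutions and contains the basic inequality for the test functions just described.

In Section \ref{secint} we construct the exhaustion function and derive one-sided estimates for the mass.

Section \ref{seccons} contains the proofs of Theorems \ref{main1} and \ref{main2} and of the Liouville theorem.

In Section \ref{secmodel} we construct the manifolds of Theorem \ref{main3}.

The letters $c,C$ stand for positive constants that may vary from line to line.

\section{Weak subsolutions and supersolutions}\label{secweak}

Integrals over subsets of $M$ are taken with respect to $\mu$. Besides $D=1-q(p-1)$ we use the exponent
\[\gamma=\frac1{q(p-1)}=\frac1{1-D},\]
which satisfies
\begin{equation}\label{ident}
\gamma(p-1)=\frac1q,\qquad \gamma D=\gamma-1,\qquad q(\gamma-1)(p-1)=D.
\end{equation}

\begin{definition}\label{defsol}
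Let $T\in(0,\infty]$. A non-negative function $u$ is a \textit{subsolution} of (\ref{eq}) in $M\times[0,T)$ if
\[u\in C\left([0,T);L^1_{loc}(M)\right),\qquad u^q\in L^p_{loc}\left((0,T);W^{1,p}_{loc}(M)\right),\]
and, whenever $0<t_1<t_2<T$ and $0\leq\varphi\in C_0^\infty(M)$,
\begin{equation}\label{weak}
\left[\int_Mu\varphi\right]_{t_1}^{t_2}+\int_{t_1}^{t_2}\int_M|\nabla u^q|^{p-2}\langle\nabla u^q,\nabla\varphi\rangle\leq0.
\end{equation}
For a \textit{supersolution} the inequality is reversed, and for a \textit{solution} it is an equality.
\end{definition}

Every weak solution in the sense of \cite[Definition 2.1]{S} is a solution in this sense; existence is studied in \cite{Sex}. By mollification, (\ref{weak}) extends to all non-negative bounded $\varphi\in W^{1,p}(M)$ with compact support.

For a $C^1$ function $\Psi$ of the variables $r,s$ (and possibly $t$), put
\[\cH[\Psi]=\frac{|\partial_r\Psi|^p}{|\partial_s\Psi|^{p-1}}\in[0,\infty],\]
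with the convention that $\cH[\Psi]=0$ wherever $\partial_r\Psi=0$. Then
\begin{equation}\label{young}
|\partial_r\Psi|\,\xi^{p-1}-|\partial_s\Psi|\,\xi^p\leq\cH[\Psi]\quad\text{for all }\xi\geq0,
\end{equation}
because the left hand side can be positive only if $|\partial_s\Psi|\xi<|\partial_r\Psi|$.

The next lemma takes the place of a Caccioppoli inequality. The time derivative is handled by a well-known convexity argument (cf.\ \cite{AL}).

\begin{lemma}\label{lemtest}
Let $0<\tau<T$. Let $\Psi(r,t,s)$ be a non-negative $C^1$ function on $[0,\infty)\times[0,\tau]\times[0,\infty)$ that is bounded together with its first derivatives and vanishes for $r\geq R$, for some $R>0$. Set
\[\Theta(r,t,a)=\int_0^a\Psi(r,t,z^q)\,dz.\]
If $u$ is a subsolution in $M\times[0,T)$ and $\partial_s\Psi\geq0$, then
\begin{equation}\label{testsub}
\left[\int_M\Theta(\rho,t,u)\right]_0^\tau\leq\int_0^\tau\int_M\Big((\partial_t\Theta)(\rho,t,u)+\cH[\Psi](\rho,t,u^q)\Big).
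\end{equation}
If $u$ is a supersolution in $M\times[0,T)$ and $\partial_s\Psi\leq0$, then
\begin{equation}\label{testsuper}
\left[\int_M\Theta(\rho,t,u)\right]_0^\tau\geq\int_0^\tau\int_M\Big((\partial_t\Theta)(\rho,t,u)-\cH[\Psi](\rho,t,u^q)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $u(t)=u(\cdot,t)$ and
\[v=u^q,\quad X=|\nabla v|^{p-2}\nabla v,\quad\psi=\Psi(\rho,t,v),\quad E(t)=\int_M\Theta(\rho,t,u(t)).\]
Since $M$ is complete, $\overline{B_R}$ is compact. Hence $E$ is continuous on $[0,\tau]$ and, for a.e.\ $t$, the function $\psi(t)$ is admissible in (\ref{weak}), with
\[\nabla\psi=\partial_r\Psi\,\nabla\rho+\partial_s\Psi\,\nabla v.\]

Let $u$ be a subsolution and $\partial_s\Psi\geq0$. Fix $0<h<t_1<\tau$. As $\Theta$ is convex in its last variable, we have for $t\in(t_1,\tau)$
\[\Theta(\rho,t,u(t))-\Theta(\rho,t,u(t-h))\leq\psi(t)\big(u(t)-u(t-h)\big).\]
Applying (\ref{weak}) on $[t-h,t]$ with $\varphi=\psi(t)$, we get for a.e.\ $t\in(t_1,\tau)$
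\begin{align}
\frac{E(t)-E(t-h)}h\leq{}&\int_M\frac{\Theta(\rho,t,u(t-h))-\Theta(\rho,t-h,u(t-h))}h\nonumber\\
&-\int_M\langle X_h(t),\nabla\psi(t)\rangle,\label{diffq}
\end{align}
where $X_h(t)=\frac1h\int_{t-h}^tX$. We integrate over $(t_1,\tau)$ and let $h\to0$. The left hand side tends to $E(\tau)-E(t_1)$. In the first term on the right, replacing $u(t-h)$ by $u(t)$ causes an error of at most $\sup|\partial_t\Psi|\,\|u(t)-u(t-h)\|_{L^1(B_R)}$, which tends to $0$ uniformly in $t$. After this replacement the integrand is dominated by $Cu1_{B_R}$. Finally, $X_h\to X$ in $L^{p/(p-1)}(B_R\times(t_1,\tau))$. Therefore
\begin{equation}\label{chain}
E(\tau)-E(t_1)\leq\int_{t_1}^\tau\int_M\Big((\partial_t\Theta)(\rho,t,u)-\langle X,\nabla\psi\rangle\Big).
\end{equation}
By $|\nabla\rho|\leq1$ and (\ref{young}),
\[-\langle X,\nabla\psi\rangle\leq|\partial_r\Psi||\nabla v|^{p-1}-|\partial_s\Psi||\nabla v|^p\leq\cH[\Psi],\]
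and (\ref{testsub}) follows as $t_1\to0$.

If $u$ is a supersolution and $\partial_s\Psi\leq0$, then $\Theta$ is concave in its last variable, so that (\ref{diffq}) and (\ref{chain}) are reversed. In this case
\[-\langle X,\nabla\psi\rangle\geq-|\partial_r\Psi||\nabla v|^{p-1}+|\partial_s\Psi||\nabla v|^p\geq-\cH[\Psi],\]
which gives (\ref{testsuper}).
\end{proof}

\section{Integral estimates}\label{secint}

We say that \textit{condition} (V) holds in each of the following three cases:
\begin{itemize}
\item[(a)] $q(p-1)>1$;
\item[(b)] $q(p-1)=1$ and (\ref{volT}) is satisfied;
\item[(c)] $q(p-1)<1$ and (\ref{volS}) is satisfied.
\end{itemize}
Let us put (b) and (c) into dyadic form. For $k\geq1$ set $V_k=V(2^{k+1})$ and
\begin{equation}\label{ak}
a_k=\frac{2^{kp}}{(\log(2+V_k))^{p-1}}\ \text{ in case (b)},\qquad a_k=\frac{2^{kp}}{V_k^D}\ \text{ in case (c)}.
\end{equation}
Since $V$ is non-decreasing, the interval $[2^{k+1},2^{k+2}]$ contributes at most $Ca_k^\gamma$ to the integral in (\ref{volT}), respectively (\ref{volS}); note that $\gamma=1$ in case (b). Hence in both cases
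\begin{equation}\label{sumak}
\sum_{k\geq1}a_k^\gamma=\infty.
\end{equation}

\subsection{Cut-off functions depending on the solution}

Fix a smooth function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\leq\chi'\leq2$.

\begin{lemma}\label{lemcut}
Let $J=[0,K]$ with $0<K<\infty$; if $D>0$, we also allow $J=[0,\infty)$. For $\lambda>0$ set
\[Z(\lambda)=\int_J(z+\lambda^q)^{-\gamma}dz.\]
For all $0<R_1<R_2$ and $\lambda>0$ there are $C^1$ functions $F^\pm:[0,\infty)\times J\to[0,1]$ with bounded derivatives such that $F^\pm=0$ for $r\leq R_1$, $F^\pm=1$ for $r\geq R_2$, $\pm\partial_sF^\pm\geq0$ and
\begin{equation}\label{cutcost}
\cH[F^\pm](r,s)\leq C_0\frac{Z(\lambda)^{p-1}}{(R_2-R_1)^p}\left(s^{1/q}+\lambda\right)1_{(R_1,R_2)}(r),
\end{equation}
where $C_0=2^{p+1+1/q}$. If $D>0$, then
\begin{equation}\label{Zsing}
Z(\lambda)^{p-1}\leq(\gamma-1)^{1-p}\lambda^{-D}.
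\end{equation}
\end{lemma}

\begin{proof}
If $D>0$, then $\gamma>1$ and $Z(\lambda)\leq\lambda^{-q(\gamma-1)}/(\gamma-1)$, which by (\ref{ident}) is (\ref{Zsing}). In particular, $Z(\lambda)$ is always finite. Define
\[g^+(s)=\frac1{Z(\lambda)}\int_0^s(z+\lambda^q)^{-\gamma}dz,\qquad g^-=1-g^+,\]
and
\[F^\pm(r,s)=\chi\left(2\,\frac{r-R_1}{R_2-R_1}-1+g^\pm(s)\right).\]
Since $0\leq g^\pm\leq1$ on $J$, the argument of $\chi$ is at most $0$ for $r\leq R_1$ and at least $1$ for $r\geq R_2$. For such $r$ the function $F^\pm$ has the required values and $\chi'$ vanishes. Using $\gamma(p-1)=1/q$, we find
\[\cH[F^\pm]=\chi'\cdot\left(\frac2{R_2-R_1}\right)^pZ(\lambda)^{p-1}(s+\lambda^q)^{1/q}.\]
As $(s+\lambda^q)^{1/q}\leq2^{1/q}(s^{1/q}+\lambda)$, this proves (\ref{cutcost}).
\end{proof}

\begin{lemma}[Exhaustion function]\label{lemexh}
Assume \emph{(V)} and let $0<K<\infty$. There are a non-negative $C^1$ function $F$ on $[0,\infty)\times[0,K]$ and a non-negative function $\ell$ on $[0,\infty)$ such that
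\[\partial_sF\geq0,\qquad\lim_{r\to\infty}F(r,0)=\infty,\qquad\int_M\ell(\rho)<\infty\]
and
\begin{equation}\label{exhcost}
\cH[F](r,s)\leq s^{1/q}+\ell(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=[0,K]$. We first find numbers $\lambda_k>0$ such that
\begin{equation}\label{twosums}
\sum_{k\geq1}\lambda_kV_k<\infty\quad\text{and}\quad\sum_{k\geq1}b_k=\infty,\quad\text{where }b_k=\frac{2^{kp}}{Z(\lambda_k)^{p-1}}.
\end{equation}

In case (a) we have $\gamma<1$, so that $Z(\lambda)\leq K^{1-\gamma}/(1-\gamma)$ for all $\lambda$. Thus $\lambda_k=2^{-k}/V_k$ satisfies (\ref{twosums}).

In case (b) we again take $\lambda_k=2^{-k}/V_k$. Now $\gamma=1$ and
\[Z(\lambda_k)=\log\left(1+K(2^kV_k)^q\right)\leq C\max\big(k,\log(2+V_k)\big).\]
It follows that $b_k\geq c\min(2^{kp}k^{1-p},a_k)\geq c\min(1,a_k)$, and $\sum b_k=\infty$ by (\ref{sumak}).

In case (c) let $A_k=\sum_{j=1}^ka_j^\gamma$. By (\ref{sumak}) and the Abel--Dini theorem, the series $\sum a_k^\gamma A_k^{-\theta}$ diverges for $\theta=1$ and converges for $\theta>1$. Choose
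\[\lambda_k=\frac{a_k^\gamma}{V_kA_k^{1/D}}.\]
Then $\sum\lambda_kV_k<\infty$ because $0<D<1$. By (\ref{Zsing}) and $1+\gamma D=\gamma$,
\[b_k\geq c\,2^{kp}\lambda_k^D=c\,\frac{a_k^{1+\gamma D}}{A_k}=c\,\frac{a_k^\gamma}{A_k},\]
so that $\sum b_k=\infty$. This proves (\ref{twosums}).

Let $F_k$ be the function $F^+$ of Lemma \ref{lemcut} with $R_1=2^k$, $R_2=2^{k+1}$ and $\lambda=\lambda_k$. Set
\[F=\frac1{C_0}\sum_{k\geq1}b_kF_k,\qquad\ell=\sum_{k\geq1}\lambda_k1_{(2^k,2^{k+1})}.\]
The sums are locally finite and $\partial_sF\geq0$. By (\ref{twosums}), $F(r,0)\to\infty$ and $\ell(\rho)\in L^1(M)$. At each point $(r,s)$, at most one of the functions $F_k$ has a non-zero differential. Hence $\cH[F]=C_0^{-1}\sum b_k\cH[F_k]$, and (\ref{exhcost}) follows from (\ref{cutcost}).
\end{proof}

\subsection{Lower bound for the mass of supersolutions}

From now on, integrals of $u$ over $M$ are allowed to be infinite.

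\begin{proposition}\label{noloss}
Assume \emph{(V)}. If $u$ is a non-negative supersolution of (\ref{eq}) in $M\times[0,T)$ and $0<\tau<T$, then
\[\int_Mu(\cdot,\tau)\geq\int_Mu_0.\]
\end{proposition}

\begin{proof}
Fix $K>0$ and take $F$ and $\ell$ from Lemma \ref{lemexh}. The function $\zeta(s)=\chi(3-4s/K)$ is non-increasing, equals $1$ for $s\leq K/2$ and vanishes for $s\geq3K/4$. For $\varepsilon>0$ and $0\leq t\leq\tau$ define
\[\Psi(r,t,s)=\zeta(s)\Big(1-\varepsilon\big(F(r,s)+\tau-t\big)\Big)_+^2,\]
extended by $0$ to $s>K$. Then $\Psi\in C^1$, $0\leq\Psi\leq1$ and $\partial_s\Psi\leq0$. The support of $\Psi$ is compact because $F(r,s)\geq F(r,0)\to\infty$ as $r\to\infty$. Thus (\ref{testsuper}) applies.

The function
\[G:=\partial_t\Psi=2\varepsilon\zeta(s)\Big(1-\varepsilon\big(F(r,s)+\tau-t\big)\Big)_+\]
takes values in $[0,2\varepsilon]$ and is non-increasing in $s$. Consequently, for all $a\geq0$,
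\begin{equation}\label{gain}
\partial_t\Theta(r,t,a)=\int_0^aG(r,t,z^q)\,dz\geq a\,G(r,t,a^q).
\end{equation}
For $s\leq K$ we have $|\partial_r\Psi|=G|\partial_rF|$ and $|\partial_s\Psi|\geq G\,\partial_sF$, whence $\cH[\Psi]\leq G\,\cH[F]$. For $s>K$ we have $\cH[\Psi]=0$. By (\ref{exhcost}),
\begin{equation}\label{loss}
\cH[\Psi](r,t,a^q)\leq a\,G(r,t,a^q)+2\varepsilon\ell(r).
\end{equation}
Inserting (\ref{gain}) and (\ref{loss}) into (\ref{testsuper}) and using $\Theta(r,t,a)\leq a$, we obtain
\[\int_Mu(\cdot,\tau)\geq\int_M\Theta(\rho,0,u_0)-2\varepsilon\tau\int_M\ell(\rho).\]
As $\varepsilon\downarrow0$, the function $\Theta(\rho,0,u_0)$ increases to $\int_0^{u_0}\zeta(z^q)dz$. By monotone convergence,
\[\int_Mu(\cdot,\tau)\geq\int_M\min\left(u_0,(K/2)^{1/q}\right).\]
It remains to let $K\to\infty$.
\end{proof}

\subsection{Upper bound for the mass of subsolutions}

The following lemma needs no volume condition. For bounded subsolutions of finite energy, its conclusion is known (cf.\ \cite[Lemma 2.3]{S}).

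\begin{lemma}\label{nogain}
Let $u$ be a non-negative subsolution of (\ref{eq}) in $M\times[0,T)$ and $0<\tau<T$. If $\int_0^\tau\int_Mu^\sigma<\infty$ for some real $\sigma>q(p-1)$, then
\[\int_Mu(\cdot,\tau)\leq\int_Mu_0.\]
\end{lemma}

\begin{proof}
Write $\sigma=q(p-1)(1+\theta)$ with $\theta>0$. For $\kappa,R>0$ let
\[g(s)=\left(1-(\kappa/s)^\theta\right)_+^2,\qquad\eta(r)=\chi(2-r/R),\qquad\Psi(r,s)=\eta(r)^pg(s),\]
where $g(0)=0$. This function satisfies the hypotheses of Lemma \ref{lemtest}, and $\partial_s\Psi\geq0$. If $s\leq\kappa$ or $\eta(r)=0$, then $\cH[\Psi]=0$. Otherwise, since $g'=2\theta\kappa^\theta s^{-1-\theta}g^{1/2}$ and $g\leq1$,
\[\cH[\Psi]=p^p|\eta'|^p\frac{g^p}{(g')^{p-1}}\leq\frac{C}{R^p}s^{(1+\theta)(p-1)}=\frac C{R^p}s^{\sigma/q},\]
with $C$ independent of $R$. Hence (\ref{testsub}) yields
\[\int_{B_R}\int_0^{u(\cdot,\tau)}g(z^q)\,dz\leq\int_Mu_0+\frac C{R^p}\int_0^\tau\int_Mu^\sigma.\]
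Let first $R\to\infty$ and then $\kappa\downarrow0$. Since $g\uparrow1$ on $(0,\infty)$, the claim follows by monotone convergence.
\end{proof}

\section{Conservation of mass}\label{seccons}

\subsection{Degenerate case and Trudinger's equation}

\begin{theorem}\label{thmslow}
Suppose that $q(p-1)>1$, or that $q(p-1)=1$ and (\ref{volT}) holds. Then every non-negative solution of (\ref{eq}) in $M\times[0,T)$ that satisfies (\ref{Lsigma}) for some $\sigma>q(p-1)$ has the property (\ref{mass}) for all $t\in(0,T)$.
\end{theorem}

\begin{proof}
Condition (V) holds, so Proposition \ref{noloss} gives $\int_Mu(\cdot,t)\geq\int_Mu_0$. The opposite inequality is Lemma \ref{nogain}.
\end{proof}

\begin{example}
Condition (\ref{volT}) holds if, for large $r$,
\[V(r)\leq\exp\left(Cr^{\frac p{p-1}}(\log r)^{\frac1{p-1}}\right).\]
It also holds if (\ref{oldvol}) is known only along a sequence $r_j\to\infty$, since then the integral in (\ref{volT}) over $[r_j/2,r_j]$ is bounded from below by a positive constant.
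\end{example}

\subsection{Singular case}

Here $0<D<1$ and $\gamma>1$. In this range the volume condition also prevents mass from entering at infinity.

\begin{theorem}\label{thmsing}
Suppose that $q(p-1)<1$ and that (\ref{volS}) holds. Let $0<\tau<T$. Then every non-negative subsolution of (\ref{eq}) in $M\times[0,T)$ satisfies
\[\int_Mu(\cdot,\tau)\leq\int_Mu_0,\]
and every non-negative supersolution satisfies the opposite inequality. In particular, every non-negative solution conserves mass.
\end{theorem}

\begin{proof}
Supersolutions are covered by Proposition \ref{noloss}. Let $u$ be a subsolution. We may assume that $m:=\int_Mu_0<\infty$. Consider the finite non-decreasing function
\[Y(r)=\int_0^\tau\int_{B_r}u-\tau m.\]
It suffices to show that $Y\leq0$. Indeed, then $u\in L^1(M\times(0,\tau))$, and Lemma \ref{nogain} applies with $\sigma=1>q(p-1)$. Below, $C$ depends only on $p$, $q$ and $\tau$.

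Let $0<R_1<R_2$ and $\lambda>0$, and take $F^-$ from Lemma \ref{lemcut} with $J=[0,\infty)$. We apply (\ref{testsub}) with $\Psi=1-F^-$ on the interval $[0,t]$, where $t\leq\tau$. By (\ref{cutcost}) and (\ref{Zsing}),
\[\int_{B_{R_1}}u(\cdot,t)\leq m+\frac{C\lambda^{-D}}{(R_2-R_1)^p}\Big(Y(R_2)-Y(R_1)+\lambda V(R_2)\Big).\]
Choose $\lambda=(Y(R_2)-Y(R_1))/V(R_2)$, or let $\lambda\to0$ if this number is zero. Integration over $t\in(0,\tau)$ gives
\begin{equation}\label{Yineq}
Y(R_1)\leq C\frac{V(R_2)^D}{(R_2-R_1)^p}\big(Y(R_2)-Y(R_1)\big)^{1-D}.
\end{equation}

Assume that $Y_k:=Y(2^k)>0$ for some $k=k_0\geq1$, and hence for all $k\geq k_0$. For such $k$, inequality (\ref{Yineq}) with $R_1=2^k$ and $R_2=2^{k+1}$ reads
\begin{equation}\label{first}
a_k\leq C\frac{(Y_{k+1}-Y_k)^{1-D}}{Y_k},
\end{equation}
where $a_k$ is given by (\ref{ak}). Next, the numbers $y_j=Y(2^k(2-2^{-j}))$, $j\geq0$, lie in $[Y_k,Y_{k+1}]$, and by (\ref{Yineq})
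\[y_j\leq C\,2^{jp}a_k^{-1}y_{j+1}^{1-D}.\]
Iterating this inequality and using that $y_j^{(1-D)^j}\to1$, we get
\begin{equation}\label{second}
Y_k=y_0\leq\prod_{j\geq0}\left(C\,2^{jp}a_k^{-1}\right)^{(1-D)^j}\leq Ca_k^{-1/D},
\end{equation}
that is, $a_k\leq CY_k^{-D}$. We raise this bound and (\ref{first}) to the power $\gamma$. Since $\gamma D=\gamma-1$ and $\gamma(1-D)=1$, it follows that
\[a_k^\gamma\leq C\frac{\min(Y_k,\,Y_{k+1}-Y_k)}{Y_k^\gamma}\leq2^\gamma C\int_{Y_k}^{Y_{k+1}}\frac{dz}{z^\gamma}.\]
Hence $\sum_{k\geq k_0}a_k^\gamma\leq C\int_{Y_{k_0}}^\infty z^{-\gamma}dz<\infty$, which contradicts (\ref{sumak}).
\end{proof}

\begin{remark}
Inequality (\ref{second}) is a version of the local $L^1$ estimate of M.~A.~Herrero and M.~Pierre \cite{HP}, and the iteration leading to it is standard (cf.\ \cite{DB}). The last step, in which an upper bound for $Y_k$ is combined with a lower bound for $Y_{k+1}-Y_k$, is the summation lemma of Y.~Qin and Y.~Sun \cite[Lemma 2.1]{QS}.
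\end{remark}

\subsection{\texorpdfstring{$L^\nu$}{L-nu}-Liouville property}

We call a non-negative function $v$ on $M$ \textit{$p$-superharmonic} if, for every $K>0$, the function $w=\min(v,K)$ belongs to $W^{1,p}_{loc}(M)$ and satisfies $-\Delta_pw\geq0$ weakly. This class contains the non-negative weak supersolutions in $W^{1,p}_{loc}(M)$, as well as the non-negative $p$-superharmonic functions of non-linear potential theory (see \cite[Chapters 3 and 7]{HKM}).

\begin{theorem}\label{thmliou}
Suppose that either $\nu=p-1$ and (\ref{volT}) holds, or $p-1<\nu<\infty$ and
\begin{equation}\label{volL}
\int_1^\infty\frac{r^{\frac{p\nu}{p-1}-1}}{V(r)^{\frac\nu{p-1}-1}}\,dr=\infty.
\end{equation}
Then every non-negative $p$-superharmonic function $v\in L^\nu(M)$ is constant almost everywhere.
\end{theorem}

\begin{proof}
Set $q=1/\nu$. Then $\gamma=\nu/(p-1)$, and (\ref{volL}) coincides with (\ref{volS}). Hence (V) holds in both cases. Fix $K>0$, take $F$ and $\ell$ from Lemma \ref{lemexh}, and put
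\[w=\min(v,K),\qquad\phi_\varepsilon=\big(1-\varepsilon F(\rho,w)\big)_+\quad(\varepsilon>0).\]
The function $(K-w)\phi_\varepsilon^2$ is non-negative, has compact support and lies in $W^{1,p}(M)$. Testing $-\Delta_pw\geq0$ with it and using (\ref{young}) and (\ref{exhcost}), we obtain
\begin{align*}
\int_M\phi_\varepsilon^2|\nabla w|^p&\leq2\varepsilon\int_M(K-w)\phi_\varepsilon\left(|\partial_rF||\nabla w|^{p-1}-\partial_sF\,|\nabla w|^p\right)\\
&\leq2\varepsilon K\int_M\big(v^\nu+\ell(\rho)\big).
\end{align*}
The last integral is finite, and $\phi_\varepsilon\uparrow1$ as $\varepsilon\downarrow0$. Therefore $\nabla w=0$. Since $M$ is connected, $\min(v,K)$ is constant for every $K$, and so is $v$.
\end{proof}

\begin{remark}\label{remliou}
The case $\nu=p-1$ is Holopainen's conjecture (see \cite{H} and \cite[Remark 4.7]{S}). For $p=2$, $\nu>1$ and $\nu'=\nu/(\nu-1)$, condition (\ref{volL}) holds if, for large $r$,
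\begin{equation}\label{vollog}
V(r)\leq Cr^{2\nu'}(\log r)^{\nu'-1}.
\end{equation}
In \cite{GPS}, the $L^\nu$-Liouville property was derived from (\ref{vollog}) for manifolds of non-negative Ricci curvature and for model manifolds. On general complete manifolds it was proved there for $\nu\geq2$ under the stronger bound $V(r)\leq Cr^{2\nu'}/\log r$, which extends the result of \cite{FG} for $\nu=2$. The integral (\ref{volL}) also occurs in \cite{QS}, where its divergence is shown to exclude non-trivial non-negative solutions of $-\Delta_pv\geq v^\nu$.
\end{remark}

\section{Model manifolds without conservation of mass}\label{secmodel}

Let $n\geq2$ and let $S$ be a smooth positive function on $(0,\infty)$ with $S(r)=r^{n-1}$ near $0$. The \textit{model manifold with profile} $S$ is $\mathbb R^n$ with the metric $dr^2+S(r)^{2/(n-1)}d\theta^2$ in polar coordinates. It is smooth and complete. Taking the origin as $x_0$, we have $V(r)=\omega_n\int_0^rS$, where $\omega_n$ is the area of $\mathbb S^{n-1}$. For a radial function $w$,
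\[\Delta_pw=\frac1S\left(S|w'|^{p-2}w'\right)'.\]

Following \cite[Section 6]{S}, we obtain loss of mass by separation of variables from an integrable solution of a non-linear eigenvalue problem. The new point is that such a solution can be produced below any volume bound for which the relevant integral converges.

\begin{theorem}\label{thmmodel}
Let $D\geq0$, $n\geq2$, and let $W$ be as in Theorem \ref{main3}. Then there are an $n$-dimensional model manifold $M$ with $V(r)\leq W(r)$ for large $r$ and a non-constant function $w\in C^1(M)$ such that $0<w\leq1$,
\begin{equation}\label{eigen}
-\Delta_pw=w^{1/q}\ \text{ weakly in }M,\qquad\int_M\left(w^{1/q}+|\nabla w|^p\right)<\infty.
\end{equation}
The function $u(x,t)=y(t)w(x)^{1/q}$, where
\[y(t)=e^{-t}\ \text{ if }D=0,\qquad y(t)=(1-Dt)_+^{1/D}\ \text{ if }D>0,\]
is a bounded solution of (\ref{eq}) in $M\times[0,\infty)$. It satisfies (\ref{Lsigma}) for every $\sigma\geq1$ and violates (\ref{mass}) for every $t>0$.
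\end{theorem}

\begin{proof}
Since $y'=-y^{q(p-1)}$ and $y(0)=1$, the assertions about $u$ follow from those about $w$. We construct $M$ and $w$ by prescribing the ratio $\beta=w^{1/q}/|w'|^{p-1}$.

\textit{Step 1: the ratio at infinity.} For $r\geq1$ let
\[\alpha(r)=\left(\frac r{\log(2+W(r))}\right)^{p-1}\ \text{ if }D=0,\qquad\alpha(r)=\frac{r^{p\gamma-1}}{W(r)^{\gamma-1}}\ \text{ if }D>0.\]
By hypothesis, $\int_1^\infty\alpha<\infty$. The function $\Lambda(r)=(\int_r^\infty\alpha)^{-1/2}$ increases to $\infty$, and $\int_1^\infty\alpha\Lambda=2/\Lambda(1)<\infty$. Define
\[\beta_\infty(r)=\int_1^\infty e^{-r/z}\alpha(z)\Lambda(z)\frac{dz}z.\]
This function is smooth, positive and decreasing, and $\int_0^\infty\beta_\infty=\int_1^\infty\alpha\Lambda<\infty$. As $W$ is non-decreasing, we have $\alpha(z)\geq c\alpha(r)$ for $1\leq r/2\leq z\leq r$. Hence $\beta_\infty(r)\geq c\Lambda(r/2)\alpha(r)$ for $r\geq2$, so that
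\begin{equation}\label{littleo}
\alpha(r)=o(\beta_\infty(r))\quad\text{as }r\to\infty.
\end{equation}
In particular $\alpha(r)\to0$, and therefore $W(r)\to\infty$.

\textit{Step 2: the ratio near the origin.} On the set $\{w\in C[0,r_0]:\frac12\leq w\leq1\}$ consider the map
\begin{equation}\label{fixed}
\mathcal Tw(r)=1-\int_0^r\left(z^{1-n}\int_0^z\xi^{n-1}w(\xi)^{1/q}d\xi\right)^{\frac1{p-1}}dz.
\end{equation}
The expression in brackets lies between $2^{-1/q}z/n$ and $z/n$. It follows that $1-\mathcal Tw$ and the Lipschitz constant of $\mathcal T$ in the supremum norm are both bounded by $Cr_0^{p/(p-1)}$. For small $r_0\in(0,1)$, the map $\mathcal T$ is thus a contraction of this set into itself. Its fixed point $w_0\in C^1[0,r_0]$ satisfies $w_0(0)=1$ and $w_0'(0)=0$, and on $(0,r_0]$ it is smooth with $w_0'<0$. The function $f_0=r^{n-1}(-w_0')^{p-1}$ satisfies $f_0(0)=0$ and $f_0'=r^{n-1}w_0^{1/q}$. Set
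\[\beta_0=\frac{f_0'}{f_0}=\frac{w_0^{1/q}}{(-w_0')^{p-1}},\quad\text{so that}\quad\beta_0^{-\frac1{p-1}}=-w_0'w_0^{-\gamma}.\]

\textit{Step 3: the manifold.} Let $r_1=r_0/2$. Choose a smooth positive function $\beta$ on $(0,\infty)$ that equals $\beta_0$ on $(0,r_1]$ and $\beta_\infty$ on $[1,\infty)$. Define
\[P(r)=\int_0^r\beta^{-\frac1{p-1}},\qquad w=\begin{cases}e^{-P}&\text{if }D=0,\\ (1+(\gamma-1)P)^{-\frac1{\gamma-1}}&\text{if }D>0,\end{cases}\]
and
\[f(r)=f_0(r_1)\exp\left(\int_{r_1}^r\beta\right),\qquad S=f\beta w^{-1/q}.\]
Then $-w'=w^\gamma\beta^{-1/(p-1)}$, that is, $(-w')^{p-1}=w^{1/q}/\beta$. Consequently,
\begin{equation}\label{flux}
S(-w')^{p-1}=f\quad\text{and}\quad f'=\beta f=Sw^{1/q}.
\end{equation}
On $(0,r_1]$ we have $w=w_0$ and $f=f_0$, whence $S(r)=r^{n-1}$ there. Let $M$ be the model manifold with profile $S$. By (\ref{flux}), the equation $-\Delta_pw=w^{1/q}$ holds away from the origin. It holds weakly in $M$ because $w\in C^1(M)$ and $f(0+)=0$. Since $\beta$ is integrable at infinity, $f$ increases to a finite limit $f_\infty$, and
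\[\int_Mw^{1/q}=\omega_n\int_0^\infty f'=\omega_nf_\infty,\qquad\int_M|\nabla w|^p=\omega_n\int_0^\infty f|w'|\leq\omega_nf_\infty.\]
This proves (\ref{eigen}).

\textit{Step 4: the volume.} As $\beta$ is decreasing on $[1,\infty)$, we have
\begin{equation}\label{Pbound}
1+P(r)\leq Cr\beta(r)^{-\frac1{p-1}}\quad\text{for }r\geq1.
\end{equation}
Let $D=0$. Then (\ref{littleo}) and (\ref{Pbound}) give $P(r)=o(\log(2+W(r)))$. Since $W(r)\to\infty$, we obtain for large $r$
\[V(r)=\omega_n\int_0^rf'w^{-1/q}\leq\omega_nf_\infty e^{P(r)/q}\leq W(r).\]
Let $D>0$. By (\ref{ident}) and (\ref{Pbound}), we have for $r\geq1$
\[S(r)\leq C\beta(r)(1+P(r))^{\frac{p-1}D}\leq Cr^{\frac{p-1}D}\beta(r)^{1-\frac1D}.\]
The right hand side is increasing in $r$, so that
\[V(r)\leq Cr^{1+\frac{p-1}D}\beta(r)^{1-\frac1D}\quad\text{for }r\geq1.\]
On the other hand, the definition of $\alpha$ is equivalent to $W(r)=r^{1+\frac{p-1}D}\alpha(r)^{1-\frac1D}$. As $1-\frac1D<0$, (\ref{littleo}) implies $V(r)=o(W(r))$.
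\end{proof}

\begin{remark}
The function $w$ is positive, non-constant and $p$-superharmonic, and it lies in $L^{1/q}(M)$. Hence the volume conditions of Theorem \ref{thmliou} are optimal in the same sense as those of Theorems \ref{main1} and \ref{main2}.

If $pq\geq1$, which is always the case for $D=0$, then $w^p\leq w^{1/q}$. Thus $w\in W^{1,p}(M)$, and $u$ is also a solution in the narrower sense of \cite{S}. For $pq<1$, that notion imposes the additional decay $u(\cdot,t)\in L^{pq}(M)$, and we claim optimality of (\ref{volS}) only for solutions as in Definition \ref{defsol}.
\end{remark}

\begin{example}\label{exgain}
Let $q(p-1)\geq1$, that is, $\gamma\leq1$. We show that (\ref{Lsigma}) cannot be dropped from Theorem \ref{main1}. Repeat Steps 2 and 3 with a plus sign in front of the outer integral in (\ref{fixed}), on the set $\{1\leq w\leq2\}$, with $w'$ in place of $-w'$ and with $\beta_\infty(r)=r^{-2}$. Now
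\[w=e^P\ \text{ if }\gamma=1,\qquad w=(1+(1-\gamma)P)^{\frac1{1-\gamma}}\ \text{ if }\gamma<1,\]
and (\ref{flux}) becomes $S(w')^{p-1}=f$, $f'=Sw^{1/q}$. We obtain a model manifold $M$ and a function $w\geq1$ with $\Delta_pw=w^{1/q}$ and $\int_Mw^{1/q}<\infty$. In particular, $M$ has finite volume, so that (\ref{volT}) holds. Let $y$ solve $y'=y^{q(p-1)}$, $y(0)=1$, on its maximal interval $[0,T)$. Then $u=y(t)w^{1/q}$ is a solution of (\ref{eq}) whose mass is finite and strictly increasing. For $q(p-1)=1$ this also shows that the value $\sigma=q(p-1)$ is not admissible in (\ref{Lsigma}).
\end{example}

\end{document}
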